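\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\uh}{\mathfrak{H}}
\newcommand{\Gt}{\widetilde{G}}
\newcommand{\Hk}{\mathsf{T}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\ms}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nb}{\overline{n}}
\newcommand{\bs}{\backslash}
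\newcommand{\Vol}{\operatorname{Vol}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Quadratic twists in half-integral weight]{A Weyl bound for quadratic twists of half-integral weight $L$-series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $L$-series of a half-integral weight cusp form, twisted by a real character of conductor $q$, is shown to be $O((qT)^{1/3+\eps}\min(q,T)^{-1/6})$ at $\frac12+it$, where $T=1+|t|$. In particular the Weyl exponent $\frac13$ holds in the conductor aspect. The result is deduced from an estimate for half-integral weight eigenforms that is uniform in the level.
\end{abstract}

\maketitle

\section{Introduction}

Bounding a Dirichlet series on its critical line is one of the oldest problems of analytic number theory. For the twists of a fixed modular form by characters of conductor $q$ there are three familiar exponents: the convexity exponent $\frac12$, the Burgess exponent $\frac38$ and the Weyl exponent $\frac13$. In integral weight, Conrey and Iwaniec \cite{CI} reached the last of these for central values of quadratic twists. Young \cite{Young} obtained hybrid versions, among them $L(\frac12+it,\chi)^2\ll(q(1+|t|))^{1/3+\eps}$ for real $\chi$. Both works rest on a cubic moment of non-negative central values.

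In half-integral weight the $L$-series has a functional equation but no Euler product. Conrey and Ghosh \cite{CG} showed that the convexity bound can be attained by Dirichlet series of this kind. Hoffstein has nevertheless conjectured that the Lindel\"of hypothesis holds for half-integral weight Hecke eigenforms; see \cite{HK,Kiral}. The evidence offered in \cite{HK} concerns moments of quadratic twists.

For an individual twist, the best estimate we know of is that of K\i ral \cite{Kiral}, namely
\[
L(\tfrac12,g\otimes\chi)\ll q^{\frac38+\frac{\theta}{4}+\eps},\qquad \theta=\tfrac{7}{64},
\]
in which the exponent is $0.402\ldots$. Dunn and Zaharescu \cite{DZ} have evaluated the second moment over characters to a prime modulus. Subconvexity in the weight aspect is the subject of recent work of Creech, Twiss, Wei and Zenz \cite{CTWZ}. The cubic moment method is not available here, since it needs both multiplicativity and positivity.

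In this paper we establish the Weyl exponent for all real characters. Our main result (Theorem \ref{thm:twist}) reads as follows. Let $g$ be any holomorphic cusp form of half-integral weight, with any level and character. Let $\chi$ be a real primitive character of conductor $q$ and put $T=1+|t|$. Then
\begin{equation}\label{eq:preview}
L(\tfrac12+it,g\otimes\chi)\ll_{g,\eps}(qT)^{\eps}\big(q^{\frac13}T^{\frac16}+q^{\frac16}T^{\frac13}\big).
\end{equation}
This is smaller than $(qT)^{1/3+\eps}$ by the factor $\min(q,T)^{1/6}$, and for $q\asymp T$ it is $(qT)^{1/4+\eps}$. As a consequence, smoothed sums of the Fourier coefficients of $g$ against $\chi$ cancel once their length exceeds $q^{2/3+\eps}$ (Corollary \ref{cor:sums}). On the way we obtain a bound for eigenforms of arbitrary level (Corollary \ref{cor:level}).

\subsection{From quadratic twists to forms of smaller level}

The Legendre symbol $\leg{n}{p}$ occurs in Shimura's formula for the Hecke operator $T(p^2)$. Rearranging that formula shows that the twist of $g$ by $\leg{\cdot}{q}$ is, up to harmless terms, a form of level $O(q)$ rather than $O(q^2)$. This has no counterpart in integral weight. The phenomenon is implicit in the summation formula of Duke and Iwaniec \cite{DI}. Here it turns \eqref{eq:preview} into a problem in the level aspect in which the Hecke eigenvalues stay fixed, so that a long amplifier is available.

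It also shows where our result stops. Nothing is gained for complex characters of prime modulus. Measured against the reduced conductor $qT^2$, the bound \eqref{eq:preview} is $(qT^2)^{1/6+\eps}$ for $T\geq q$, but it is a power below $(qT^2)^{1/4}$ only for $T\geq q^{1/4+\delta}$. For bounded $t$ we do not reach the exponent $\frac14$ suggested by the Ramanujan conjecture.

\subsection{Periods, tubes and amplification}

For a form of level $N$ we write the $L$-value as an integral along a curve in $\Gamma_0(N)\bs\operatorname{PSL}_2(\R)$. The integrand is chosen by prescribing a test function in the Kirillov model, as in the proof of the half-integral weight Vorono\"i formula of Assing and Corbett \cite{AC}. We take a narrow bump and thicken the curve to a tube of matching width. Narrow test vectors and thickenings of this sort go back to Reznikov \cite{Rez}, Venkatesh \cite{Ven} and Flaminio--Forni--Tanis \cite{FFT}.

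We then amplify and count the self-intersections of the tube under Hecke correspondences, in the spirit of Iwaniec--Sarnak \cite{IS} and Marshall \cite{Mar}. The count is too weak at the two ends of the curve, which lie in cusps. There we use the Hecke relations to show that the first Fourier coefficients carry little mass, an idea of Soundararajan \cite{Sound}. The ranges of the two arguments meet exactly.

The standard facts are collected in \S\ref{sec:not} and the tools are prepared in \S\ref{sec:tools}. We prove the level aspect estimate in \S\ref{sec:main} and return to twists in \S\ref{sec:twists}.

\section{Notation and Half-Integral Weight Forms}\label{sec:not}

We write $e(x)=e^{2\pi ix}$ and $d^\times y=dy/y$. The weight $\kappa\in\frac12+\Z_{\geq0}$ is fixed throughout. Implied constants may depend on $\kappa$ and on $\eps>0$, whose value may change from line to line.

\subsection{Groups and measures}

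Let $G=\operatorname{PSL}_2(\R)$, which we identify with $\operatorname{GL}_2^+(\R)$ modulo scalars. Let $\Gt$ be the metaplectic double cover of $\operatorname{SL}_2(\R)$. The one-parameter subgroups
\[
n(x)=\begin{pmatrix}1&x\\&1\end{pmatrix};\quad
a(y)=\begin{pmatrix}y^{1/2}&\\&y^{-1/2}\end{pmatrix};\quad
\nb(\theta)=\begin{pmatrix}1&\\\theta&1\end{pmatrix}
\]
lift uniquely to $\Gt$, and we use the same letters for the lifts. The generators of $n(x)$, $a(e^u)$ and $\nb(\theta)$ are denoted by $\bE$, $\bA$ and $\bF$. Put $B=\{n(x)a(y)\}$. In the coordinates $n(x)a(y)\nb(\theta)$ the Haar measure of $G$ is $y^{-2}dx\,dy\,d\theta$.

\subsection{Cusp forms and their \texorpdfstring{$L$}{L}-series}

For $4\mid N$ let $S_\kappa(N,\psi)$ be Shimura's space \cite{Shi} of cusp forms of weight $\kappa$ and character $\psi$ on $\Gamma_0(N)$. For $h\in S_\kappa(N,\psi)$ write
\[
h(z)=\sum_{n\geq1}\rho_h(n)n^{\frac{\kappa-1}{2}}e(nz);\qquad
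L(s,h)=\sum_{n\geq1}\frac{\rho_h(n)}{n^{s}}.
\]
The twist $h\otimes\chi$ has coefficients $\chi(n)\rho_h(n)$. Let $\|h\|^2$ be the integral of $y^\kappa|h|^2$ over $\Gamma_0(N)\bs\uh$ with respect to $y^{-2}dx\,dy$.

The strip $0\leq x<1$, $y\geq1/X$ covers $\Gamma_0(N)\bs\uh$ at most $O(1+X/N)$ times \cite[Lemma 2.10]{Iwa}. Parseval's identity therefore gives
\begin{equation}\label{eq:meanvalue}
\sum_{n\leq X}|\rho_h(n)|^2\ll\|h\|^2\Big(1+\frac XN\Big).
\end{equation}
By the Rankin--Selberg method,
\begin{equation}\label{eq:RS}
\ms(h)^2:=\lim_{s\to1^+}(s-1)\sum_{n\geq1}\frac{|\rho_h(n)|^2}{n^s}
=\frac{(4\pi)^\kappa}{\Gamma(\kappa)}\frac{\|h\|^2}{\Vol(\Gamma_0(N)\bs\uh)}.
\end{equation}
In particular $\|h\|^2\ll N^{1+\eps}\ms(h)^2$.

The Fricke transform $h^*(z)=(-i\sqrt Nz)^{-\kappa}h(-1/Nz)$ is a cusp form of weight $\kappa$ and level $N$ with $\|h^*\|=\|h\|$; see \cite[Proposition 1.4]{Shi}. The function $L(s,h)$ is entire, has polynomial growth in vertical strips, and satisfies
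\begin{equation}\label{eq:FE}
L(\tfrac12+s,h)=\Big(\frac{N}{4\pi^2}\Big)^{-s}\,\frac{\Gamma(\frac\kappa2-s)}{\Gamma(\frac\kappa2+s)}\,L(\tfrac12-s,h^*).
\end{equation}

\subsection{Hecke operators}

For an odd prime $p$ we define three operators on sequences, and hence on Fourier series, by
\[
(U_p\rho)(n)=\rho(p^2n);\quad (R_p\rho)(n)=\leg np\rho(n);\quad (V_p\rho)(n)=\rho(n/p^2).
\]
Here $\rho$ vanishes off the integers. If $p\nmid N$, then by \cite[Theorem 1.7]{Shi} the normalised Hecke operator $p^{1-\kappa}T(p^2)$ on $S_\kappa(N,\psi)$ is
\begin{equation}\label{eq:hecke}
\Hk_p=U_p+\epsilon_p\,p^{-\frac12}R_p+\epsilon_p^2V_p,\qquad \epsilon_p=\psi(p)\leg{-1}{p}^{\kappa-\frac12}.
\end{equation}
If $p\mid N$, the same theorem shows that $U_p$ preserves $S_\kappa(N,\psi)$.

Suppose that $p\nmid N$ and $\Hk_ph=\lambda(p)h$. Since $U_pR_p=0$ and $U_pV_p=1$, applying $U_p$ gives
\begin{equation}\label{eq:hecke2}
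\epsilon_p^2h=\lambda(p)U_ph-U_p^2h.
\end{equation}
The Fricke transform commutes with $\Hk_p$ up to a root of unity \cite[\S3]{SS}. Thus $h^*$ is also an eigenfunction, with an eigenvalue of modulus $|\lambda(p)|$.

We also need the ordinary Hecke operators on $L^2(\Gamma_0(N)\bs G)$. For $(m,N)=1$ they are given by
\[
(\Tc_mf)(x)=m^{-\frac12}\sum_{ad=m}\ \sum_{0\leq b<d}f\big(\smat ab0d x\big).
\]
They are self-adjoint and satisfy $\Tc_m\Tc_n=\sum_{d\mid(m,n)}\Tc_{mn/d^2}$.

\section{Kirillov Models, Amplifiers and Tubes}\label{sec:tools}

In this section and the next, $h$ is a non-zero element of $S_\kappa(N,\psi)$.

\subsection{The Kirillov model}

Let $\varphi_h$ be the usual lift of $h$ to $\Gt$. With $W_0(\xi)=\xi^{\kappa/2}e^{-2\pi\xi}$ we have
\[
\varphi_h(n(x)a(y))=y^{\frac\kappa2}h(x+iy)=\sum_{n\geq1}\frac{\rho_h(n)}{\sqrt n}W_0(ny)e(nx).
\]
Under right translation $\varphi_h$ generates the irreducible unitary representation $\pi$ of lowest weight $\kappa$. The absolute value of any vector of $\pi$ is a function on $\Gamma_0(N)\bs G$.

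\begin{prop}\label{prop:kirillov}
To each $W\in C_c^\infty(\R_{>0})$ there corresponds, linearly, a smooth vector $\varphi_W\in\pi$ with
\begin{equation}\label{eq:kirillov}
\varphi_W(n(x)a(y))=\sum_{n\geq1}\frac{\rho_h(n)}{\sqrt n}W(ny)e(nx)
\end{equation}
and $\|\varphi_W\|_2\ll\|h\|\,\|W\|_{L^2(d^\times\xi)}$. On these vectors the Lie algebra acts by
\begin{equation}\label{eq:lie}
\bA W=\xi W';\qquad \bF W=\frac{1}{2\pi i\xi}\Big(\frac{\kappa(\kappa-2)}{4}W-\xi^2W''\Big).
\end{equation}
\end{prop}

\begin{proof}
The Kirillov model realises $\pi$ unitarily on $L^2(\R_{>0},d^\times\xi)$, with $n(x)a(y)$ acting by $W(\xi)\mapsto e(x\xi)W(y\xi)$ and with lowest weight vector $W_0$. The intertwiner $W\mapsto\varphi_W$ that sends $W_0$ to $\varphi_h$ is a multiple of an isometry. This gives the norm bound.

For $W\in C_c^\infty(\R_{>0})$ choose a Schwartz function $f$ with $\int f(x)e(x\xi)dx=W(\xi)/W_0(\xi)$ for $\xi>0$. Then
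\begin{equation}\label{eq:conv}
\varphi_W=\int_\R f(x)\,\pi(n(x))\varphi_h\,dx.
\end{equation}
This vector is smooth and has the expansion \eqref{eq:kirillov}. Finally, $\bE$ acts by $2\pi i\xi$ and the Casimir element $\bA^2-\bA+\bE\bF$ acts by $\kappa(\kappa-2)/4$, whence \eqref{eq:lie}.
\end{proof}

\subsection{Amplifiers}

\begin{defn}\label{def:amp}
Let $K\geq1$. An \emph{amplifier of length $K$} for $h$ is a possibly empty set $\Lc$ of primes $\ell\leq K$, $\ell\nmid N$, at which $\Hk_\ell h=\lambda(\ell)h$. Its \emph{degree} is $j=1$ if $|\lambda(\ell)|\geq\frac12$ for all $\ell\in\Lc$, and $j=2$ otherwise. We put
\[
P=1+\#\Lc\leq K;\qquad \Rc=\{1\}\cup\{\ell^i:\ell\in\Lc,\ 1\leq i\leq j\}.
\]
\end{defn}

An amplifier for $h$ is also one for $h^*$, of the same degree. We use it in two ways.

\begin{lemma}\label{lem:pointwise}
For every $W\in C_c^\infty(\R_{>0})$ we have, pointwise,
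\[
P\,|\varphi_W|\leq2\sum_{r\in\Rc}\Tc_{r^2}|\varphi_W|.
\]
\end{lemma}

\begin{proof}
Let $\ell\in\Lc$. On functions of the shape \eqref{eq:kirillov}, the operators $U_\ell$, $V_\ell$ and $\ell^{-1/2}R_\ell$ send $\varphi$ to
\[
\frac1\ell\sum_{0\leq b<\ell^2}\varphi(a(\ell^{-2})n(b)\,\cdot\,);\quad
\frac1\ell\varphi(a(\ell^2)\,\cdot\,);\quad
\frac{\zeta}{\ell}\sum_{0<b<\ell}\leg b\ell\varphi(n(b/\ell)\,\cdot\,),
\]
where $|\zeta|=1$. Thus $\Hk_\ell h=\lambda(\ell)h$ and \eqref{eq:hecke2} become identities on $B$ between left translates of $\varphi_h$. All these translates have weight $\kappa$, so the identities hold on $\Gt$ by the Iwasawa decomposition. By \eqref{eq:conv} they also hold for $\varphi_W$. Taking absolute values gives
\[
|\lambda(\ell)||\varphi_W|\leq\Tc_{\ell^2}|\varphi_W|;\qquad
|\varphi_W|\leq|\lambda(\ell)|\,\Tc_{\ell^2}|\varphi_W|+\Tc_{\ell^4}|\varphi_W|.
\]
Use the first inequality if $|\lambda(\ell)|\geq\frac12$ and the second otherwise, and sum over $\ell$.
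\end{proof}

\begin{lemma}\label{lem:short}
For $X\geq1$ we have
\[
\sum_{n\leq X}|\rho_h(n)|^2\ll\log(2XK)\,\frac{\|h\|^2}{P}\Big(1+\frac{XK^{2j}}{N}\Big).
\]
\end{lemma}

\begin{proof}
Let $\ell\in\Lc$. If $|\lambda(\ell)|\geq\frac12$, $\ell\geq17$ and $\ell\nmid n$, then \eqref{eq:hecke} gives $|\rho_h(n)|\leq4|\rho_h(\ell^2n)|$. If $|\lambda(\ell)|<\frac12$, then \eqref{eq:hecke2} gives $|\rho_h(n)|\leq|\rho_h(\ell^2n)|+|\rho_h(\ell^4n)|$. Only $O(\log2n)$ primes fall under neither case, so
\[
P|\rho_h(n)|^2\ll\log(2n)|\rho_h(n)|^2+\sum_{r\in\Rc}|\rho_h(r^2n)|^2.
\]
Now sum over $n\leq X$. The integers $r^2n$ are at most $XK^{2j}$, and each occurs $O(\log2XK)$ times. The claim follows from \eqref{eq:meanvalue}.
\end{proof}

\subsection{Tubes and their Hecke returns}

Let $1\leq H\leq T$ and $Y>0$, and let $\tau$ be real with $|\tau|\asymp T$. Consider the tube
\begin{equation}\label{eq:tube}
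\Omega=\big\{a(y)n(\tau)a(e^u)\nb(\theta)\ :\ Y^{-1}\leq y\leq2Y^{-1},\ |u|\leq H^{-1},\ |\theta|\leq H^{-2}\big\}\subset G.
\end{equation}
Its general element equals $n(\tau y)a(ye^u)\nb(\theta)$. The Haar measure in these coordinates is therefore
\begin{equation}\label{eq:haar}
|\tau|e^{-u}\,d^\times y\,du\,d\theta,
\end{equation}
and $\Vol(\Omega)\asymp\Vc:=T/H^3$. Let $\Theta(x)=\sum_{\gamma\in\Gamma_0(N)/\pm1}\mathbf 1_\Omega(\gamma x)$.

\begin{prop}\label{prop:count}
For $(m,N)=1$ we have
\[
\langle\Tc_m\Theta,\Theta\rangle\ll(mT)^\eps\,\Vc\Big(\frac1{\sqrt m}+\frac{\sqrt m\,\Vc}{N}+\frac{T}{HY}+\frac{Y}{HTN}\Big).
\]
\end{prop}

\begin{proof}
Unfolding gives
\begin{equation}\label{eq:unfold}
\langle\Tc_m\Theta,\Theta\rangle=m^{-\frac12}\sum_\gamma\Vol(\Omega\cap\gamma^{-1}\Omega),
\end{equation}
where $\gamma=\smat abcd$ runs, up to sign, over the integral matrices with $ad-bc=m$ and $N\mid c$.

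Write a point of $\Omega$ as $a(v)n(\sigma)\nb(\theta)$, with $v=ye^u\asymp1/Y$ and $\sigma=\tau e^{-u}$. Suppose that $\gamma$ maps it to the point $a(v')n(\sigma')\nb(\theta')$ of $\Omega$, and put $\eta=\theta'-\theta$. Then
\begin{equation}\label{eq:entries}
\frac{\gamma}{\sqrt m}=\pm\begin{pmatrix}
(1+\sigma'\eta)\sqrt{v'/v}&(\sigma'-\sigma-\sigma\sigma'\eta)\sqrt{vv'}\\[2pt]
\eta/\sqrt{vv'}&(1-\sigma\eta)\sqrt{v/v'}
\end{pmatrix},
\end{equation}
where $\sigma'-\sigma\ll T/H$ and $\eta\ll H^{-2}$. We distinguish three cases.

First, suppose that $c=0$. Then $ad=m$ and $\eta=0$, so $b\ll\sqrt m\,T/(HY)$. There are $O(m^\eps(1+\sqrt m\,T/(HY)))$ such matrices, and each has overlap $O(\Vc)$. This accounts for the first and third terms.

Second, suppose that $b=0$ and $c\neq0$. Then $ad=m$ and $\eta=(\sigma'-\sigma)/\sigma\sigma'\ll1/(HT)$. Thus $c$ is a non-zero multiple of $N$ of size $O(\sqrt m\,Y/(HT))$. This accounts for the fourth term.

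Finally, suppose that $\beta:=bc/m\neq0$. By \eqref{eq:entries} we have $\beta\ll T^2/H^4$. Put $x=\tau y=\sigma v$. Then \eqref{eq:entries} gives $ax+b=\pm\sigma'\sqrt{mvv'}$ and $cx+d=\pm\sqrt{mv/v'}$, with the same sign, so that
\[
\Phi(x):=\frac{(ax+b)(cx+d)}{mx}=\frac{\sigma'}{\sigma}.
\]
Hence $y$ is confined to the set $S$ on which $|\log\Phi(\tau y)|\leq2/H$. A direct computation shows that
\[
(x\Phi'(x))^2=(\Phi(x)-1)^2-4\beta\,\Phi(x).
\]
If $|\beta|H^2$ exceeds a large absolute constant, it follows that $|x\Phi'(x)|\gg|\beta|^{1/2}$ on $S$. The set $S$ has $O(1)$ components, and $\Phi$ varies by $O(1/H)$ on each of them. Its $d^\times y$-measure is therefore $O(H^{-1}|\beta|^{-1/2})$. This bound is trivial when $|\beta|H^2\ll1$. By \eqref{eq:haar} we obtain in all cases
\[
\Vol(\Omega\cap\gamma^{-1}\Omega)\ll\frac{\Vc}{H|\beta|^{1/2}}.
\]
Now $bc=Nk$ with $0<|k|\ll mT^2/(NH^4)$. Moreover $ad=m+Nk\neq0$, because $(m,N)=1$ and $N>1$. Each $k$ thus arises from $O((mT)^\eps)$ matrices. The contribution of this case to \eqref{eq:unfold} is
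\[
\ll(mT)^\eps\frac{\Vc}{H\sqrt m}\sum_{0<|k|\ll mT^2/(NH^4)}\Big(\frac{m}{N|k|}\Big)^{\frac12}\ll(mT)^\eps\frac{\sqrt m\,\Vc^2}{N},
\]
which is the second term.
\end{proof}

\section{The main theorem in the level aspect}\label{sec:main}

We now combine the results of \S\ref{sec:tools}. The estimate has two free parameters, namely the width of the tube and the length of the amplifier.

\begin{theorem}\label{thm:level}
Let $h\in S_\kappa(N,\psi)$, $t\in\R$ and $T=1+|t|$. Let $1\leq H\leq T^{1/3}$. Take an amplifier for $h$ of length $K\leq N^{1/2}$, with $j$ and $P$ as in Definition \ref{def:amp}. Then
\[
|L(\tfrac12+it,h)|^2\ll_{\kappa,\eps}(NT)^\eps\,\Bc,\qquad\text{where}\quad
\Bc=\frac{\|h\|^2}{P}\Big(H^2+\frac{K^{2j+1}T}{HN}\Big).
\]
\end{theorem}

\begin{proof}
\textit{Step 1} is to choose the test function. Fix a smooth $w\geq0$ supported in $[-\frac12,\frac12]$ with $w(0)=1$, and let $t_0$ be a large constant. Put
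\[
\begin{aligned}
\tau&=-t/2\pi,& W(\xi)&=w(H(\xi-1))&&\text{if }|t|\geq t_0,\\
\tau&=1,& W(\xi)&=w(H(\xi-1))e(-\xi)\xi^{-it}&&\text{if }|t|<t_0.
\end{aligned}
\]
In both cases $|\tau|\asymp T$ and $W^{(k)}\ll_kH^k$. Let
\[
I(s)=\int_0^\infty W(\xi)e(\tau\xi)\xi^s\,d^\times\xi.
\]
We claim that
\begin{equation}\label{eq:I}
|I(it)|\gg T^{-\frac12};\qquad I(it+z)\ll T^{-\frac12}(1+|z|)\quad\text{for }|\Re z|\leq2.
\end{equation}
For $|t|<t_0$ this is clear, as then $H\ll1$. For $|t|\geq t_0$ the phase is $t(\log\xi-\xi)$, which has a non-degenerate stationary point at $\xi=1$. Stationary phase gives $|I(it)|=\sqrt{2\pi/|t|}\,(1+O(H^2/|t|))$, and $H^2\leq T^{2/3}$. The upper bound is van der Corput's second derivative test, since $W(\xi)\xi^{z-1}$ has total variation $O(1+|z|)$.

Now put
\[
F(y)=\varphi_W(a(y)n(\tau))=\sum_{n\geq1}\frac{\rho_h(n)}{\sqrt n}W(ny)e(\tau ny).
\]
This vanishes for $y\geq\frac32$, and its Mellin transform on $\Re s=2$ is $L(\frac12+s,h)I(s)$.

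Fix a smooth function $\omega$ equal to $0$ on $(0,1]$ and to $1$ on $[2,\infty)$. Its transform $\widehat\omega(z)=\int\omega(v)v^{-z}d^\times v$ continues meromorphically and decays rapidly in vertical strips. The only pole is at $z=0$, and it is simple with residue $1$. For $X>0$ define
\begin{equation}\label{eq:Q}
\begin{aligned}
Q(X)&=\int_0^\infty F(y)\omega(Xy)y^{it}\,d^\times y\\
&=\frac1{2\pi i}\int_{(2)}L(\tfrac12+it+z,h)I(it+z)X^z\widehat\omega(z)\,dz.
\end{aligned}
\end{equation}
Set
\[
Z=\frac{TK}{H};\qquad Z'=\frac{NT^2}{Z}.
\]
Then $1\leq Z\leq Z'$, because $K^2\leq N$. By \eqref{eq:I} it suffices to show that each of
\begin{equation}\label{eq:three}
Q(Z);\qquad L(\tfrac12+it,h)I(it)-Q(Z');\qquad Q(Z')-Q(Z)
\end{equation}
is $O((NT)^\eps T^{-1/2}\Bc^{1/2})$.

\textit{Step 2} is to treat the two ends of the curve. For the first quantity in \eqref{eq:three}, expand the Dirichlet series in \eqref{eq:Q}. In the terms with $n\leq Z$ move the contour to $\Re z=\eps$.

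For the second quantity, move the contour in \eqref{eq:Q} to $\Re z=-2$, crossing the pole at $0$. Apply \eqref{eq:FE} and expand the Dirichlet series of $h^*$. In the terms with $n\leq Z$ move back to $\Re z=-\eps$. On the line $\Re z=-\delta$, with $\delta\in\{\eps,2\}$, the quotient of gamma functions is $O((T(1+|z|))^{2\delta})$. We also have $T^{2\delta}(nZ'/N)^{-\delta}=(Z/n)^{\delta}$.

By \eqref{eq:I}, both quantities are therefore
\[
\ll T^{-\frac12}\sum_{n\geq1}\frac{|\rho_h(n)|+|\rho_{h^*}(n)|}{\sqrt n}\min\Big\{\Big(\frac Zn\Big)^{\eps},\Big(\frac Zn\Big)^2\Big\}.
\]
Since $ZK^{2j}/N=K^{2j+1}T/(HN)$, the Cauchy--Schwarz inequality and Lemma \ref{lem:short} give
\[
\sum_{X\leq n<2X}\frac{|\rho_h(n)|+|\rho_{h^*}(n)|}{\sqrt n}\ll\Big(\log(2XK)\Big(1+\frac XZ\Big)\Bc\Big)^{\frac12}.
\]
A dyadic summation yields the required bound.

\textit{Step 3} is to treat the middle of the curve. The function $\omega(Z'y)-\omega(Zy)$ is bounded and supported in $[1/Z',2/Z]$. It is thus enough to bound
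\[
J(Y)=\int_{1/Y}^{2/Y}|F(y)|\,d^\times y\qquad\text{for }Z\leq Y\leq Z'.
\]
Fix $y$ and consider $f(u,\theta)=\varphi_W(a(y)n(\tau)a(e^u)\nb(\theta))$ on the rectangle $|u|\leq H^{-1}$, $|\theta|\leq H^{-2}$. The fundamental theorem of calculus, applied in each variable, gives
\[
|f(0,0)|\ll H^3\iint\Big(|f|+\frac{|\partial_uf|}{H}+\frac{|\partial_\theta f|}{H^2}+\frac{|\partial_u\partial_\theta f|}{H^3}\Big)du\,d\theta.
\]
The three derivatives are obtained by applying $\bA-\theta\bF$, $\bF$ and $(\bA-\theta\bF)\bF$ to $\varphi_W$. Integrating over $y$ and using \eqref{eq:haar}, we find that
\[
J(Y)\ll\frac1{\Vc}\sum_D\int_\Omega|\varphi_{DW}|=\frac1{\Vc}\sum_D\big\langle|\varphi_{DW}|,\Theta\big\rangle.
\]
Here $\Omega$ is the tube \eqref{eq:tube}, and $D$ runs over $1$, $\bA/H$, $\bF/H^2$, $\bA\bF/H^3$ and $\bF^2/H^4$.

By \eqref{eq:lie}, each $DW$ is $O(1)$ and is supported in $|\xi-1|\leq1/(2H)$. Hence $\|\varphi_{DW}\|_2\ll\|h\|H^{-1/2}$ by Proposition \ref{prop:kirillov}. We insert Lemma \ref{lem:pointwise}, move the Hecke operators onto $\Theta$ and apply Cauchy--Schwarz. This gives
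\begin{equation}\label{eq:J}
J(Y)^2\ll\frac{\|h\|^2}{H\Vc^2P^2}\sum_{r,r'\in\Rc}\ \sum_{d\mid(r^2,r'^2)}\big\langle\Tc_{(rr'/d)^2}\Theta,\Theta\big\rangle.
\end{equation}
There are $O(P^2)$ terms, and in each of them $m=(rr'/d)^2$ satisfies $\sqrt m\leq K^{2j}$. In the sum of $m^{-1/2}$, the pairs with $(r,r')>1$ contribute $O(P)$ and the coprime pairs contribute $O(\log^22K)$. The choice of $Z$ ensures that
\[
\frac{T}{HY}\leq\frac1K;\qquad\frac{Y}{HTN}\leq\frac1K.
\]
Since $P\leq K$, Proposition \ref{prop:count} shows that the double sum in \eqref{eq:J} is
\[
\ll(NT)^\eps\,\Vc\Big(P+\frac{P^2K^{2j}\Vc}{N}+\frac{P^2}{K}\Big)\ll(NT)^\eps\,\Vc P\Big(1+\frac{K^{2j+1}\Vc}{N}\Big).
\]
Recalling that $\Vc=T/H^3$, we obtain $J(Y)^2\ll(NT)^\eps\Bc/T$, as required.
\end{proof}

It remains to choose the parameters.

\begin{cor}\label{cor:level}
Let $h\in S_\kappa(N,\psi)$ be an eigenfunction of $\Hk_\ell$ for all $\ell\nmid N$. Then
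\begin{equation}\label{eq:general}
L(\tfrac12+it,h)\ll\ms(h)(NT)^\eps\big(N^{\frac25}T^{\frac1{10}}+N^{\frac16}T^{\frac13}\big).
\end{equation}
Suppose in addition that for every $K\geq1$ there is an amplifier of length $K$ and degree $1$ with $P\geq c_\eps K(NK)^{-\eps}$. Then
\begin{equation}\label{eq:good}
L(\tfrac12+it,h)\ll\ms(h)(NT)^\eps\big(N^{\frac13}T^{\frac16}+N^{\frac16}T^{\frac13}\big),
\end{equation}
where the implied constant depends also on the constants $c_\eps>0$.
\end{cor}

\begin{proof}
Recall that $\|h\|^2\ll N^{1+\eps}\ms(h)^2$. If $T\geq N$, take the empty amplifier with $K=1$, and $H=(T/N)^{1/3}$. Then $\Bc\ll\ms(h)^2N^{1/3+\eps}T^{2/3}$.

If $T<N$, take $H=1$. For \eqref{eq:general} use all primes $\ell\nmid N$ up to $K=(N/T)^{1/5}$. For \eqref{eq:good} use the given amplifier with $K=(N/T)^{1/3}$. In either case $\Bc\ll\ms(h)^2N^{1+\eps}/K$.
\end{proof}

\section{The application to quadratic twists}\label{sec:twists}

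We now fix $g\in S_\kappa(M,\psi)$ and allow implied constants to depend on it.

\subsection{Hecke eigenvalues of a fixed form}

The operators $\Hk_\ell$ with $\ell\nmid M$ are normal and commute, and they preserve the span of the unary theta series. So $S_\kappa(M,\psi)$ has a basis of simultaneous eigenforms, each of which lies in that span or is orthogonal to it. We call these \emph{basic} eigenforms.

\begin{lemma}\label{lem:primes}
Let $g$ be a basic eigenform with eigenvalues $\lambda(\ell)$, and let $M\mid N$. Then for $K\geq1$,
\[
1+\#\{\ell\leq K\text{ prime}:\ell\nmid N,\ |\lambda(\ell)|\geq\tfrac12\}\gg_{g,\eps}K(NK)^{-\eps}.
\]
\end{lemma}

\begin{proof}
As $N$ has $O(\log N)$ prime factors, it suffices to show that the primes with $|\lambda(\ell)|\geq\frac12$ have positive lower density. For unary theta series one has $|\lambda(\ell)|=\ell^{1/2}+\ell^{-1/2}$. By Serre and Stark \cite{SS}, this covers all forms of weight $\frac12$.

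Otherwise, by the Shimura correspondence \cite{Shi,Cip}, the $\lambda(\ell)$ are the normalised eigenvalues of a cuspidal newform of weight $2\kappa-1$. Then $|\lambda(\ell)|\leq2$ by Deligne's theorem, and $\sum_{\ell\leq K}|\lambda(\ell)|^2\log\ell\sim K$ by Rankin \cite{Rankin}. Together these give a lower density of at least $\frac15$.
\end{proof}

\subsection{The level of a quadratic twist}

\begin{prop}\label{prop:drop}
Let $q$ be squarefree and coprime to $M$, and let $\chi=\leg{\cdot}{q}$. For $d\mid q$ put
\[
h_d=\prod_{p\mid d}\big(R_p+\epsilon_p\sqrt p\,V_p\big)g.
\]
Then $h_d\in S_\kappa(Md,\psi)$ and $\ms(h_d)\ll d^\eps\ms(g)$. If $\ell\nmid Md$ and $\Hk_\ell g=\lambda(\ell)g$, then $\Hk_\ell h_d=\lambda(\ell)h_d$. Moreover,
\begin{equation}\label{eq:inversion}
L(s,g\otimes\chi)=\sum_{dk=q}\Big(\prod_{p\mid k}(-\epsilon_p)\Big)k^{\frac12-2s}L(s,h_d).
\end{equation}
\end{prop}

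\begin{proof}
By \eqref{eq:hecke},
\[
R_p+\epsilon_p\sqrt p\,V_p=\overline{\epsilon_p}\sqrt p\,(\Hk_p-U_p).
\]
If $p\nmid N$, then $\Hk_p$ preserves $S_\kappa(N,\psi)$ and $U_p$ preserves $S_\kappa(Np,\psi)$. So the displayed operator maps the former space into the latter. By induction, $h_d\in S_\kappa(Md,\psi)$.

Each of $U_p,R_p,V_p$ commutes with each of $U_\ell,R_\ell,V_\ell$ when $\ell\neq p$. This gives the statement about eigenvalues. From the definition \eqref{eq:RS} we have $\ms(R_pf)\leq\ms(f)$ and $\ms(V_pf)=\ms(f)/p$. Hence $\ms(h_d)\leq\ms(g)\prod_{p\mid d}(1+p^{-1/2})$.

Finally, $g\otimes\chi=\prod_{p\mid q}R_pg$. Write $R_p=(R_p+\epsilon_p\sqrt p\,V_p)-\epsilon_p\sqrt p\,V_p$ and expand the product. Since $L(s,V_pf)=p^{-2s}L(s,f)$, this gives \eqref{eq:inversion}.
\end{proof}

\subsection{The Weyl bound}

We can now prove the result announced in the introduction.

\begin{theorem}\label{thm:twist}
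Let $g\in S_\kappa(M,\psi)$ and let $\chi$ be a real primitive character of conductor $q$. For $t\in\R$ and $T=1+|t|$ we have
\[
L(\tfrac12+it,g\otimes\chi)\ll_{g,\eps}(qT)^{\eps}\big(q^{\frac13}T^{\frac16}+q^{\frac16}T^{\frac13}\big).
\]
\end{theorem}

\begin{proof}
Write $\chi=\chi_0\leg{\cdot}{q_1}$, where $q_1$ is the largest divisor of $q$ coprime to $M$. Then $q_1$ is odd and squarefree, and the conductor of $\chi_0$ divides $2M$. So $g\otimes\chi_0$ is one of finitely many cusp forms of level $4M^3$. Replacing $g$ by this form and $M$ by $4M^3$, we may assume that $q=q_1$. By linearity we may also assume that $g$ is a basic eigenform.

Let $d\mid q$. By Proposition \ref{prop:drop} and Lemma \ref{lem:primes}, the form $h_d$ satisfies the hypotheses of \eqref{eq:good} with $N=Md$, with constants depending only on $g$. Thus
\[
L(\tfrac12+it,h_d)\ll(dT)^\eps\big(d^{\frac13}T^{\frac16}+d^{\frac16}T^{\frac13}\big).
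\]
Inserting this into \eqref{eq:inversion} completes the proof.
\end{proof}

We close with two consequences for sums of Fourier coefficients. The second concerns the multiples of $q$ up to $x=qX$. It gives cancellation for each admissible modulus $q\leq x^{3/5-\delta}$, whereas additive characters and Wilton's bound reach $q\leq x^{1/2-\delta}$.

\begin{cor}\label{cor:sums}
Let $g\in S_\kappa(M,\psi)$, $\phi\in C_c^\infty(\R_{>0})$ and $X\geq1$. For every real primitive character $\chi$ of conductor $q$,
\[
\sum_{n\geq1}\rho_g(n)\chi(n)\phi\Big(\frac nX\Big)\ll_{g,\phi,\eps}X^{\frac12}q^{\frac13+\eps}.
\]
For every squarefree $q$ coprime to $M$,
\[
\sum_{n\geq1}\rho_g(qn)\phi\Big(\frac nX\Big)\ll_{g,\phi,\eps}X^{\frac12}q^{\frac13+\eps}.
\]
\end{cor}

\begin{proof}
The first bound follows from Theorem \ref{thm:twist} by Mellin inversion. For the second, assume that $g$ is a basic eigenform. By \cite[Proposition 1.5]{Shi}, the series $h$ with $\rho_h(n)=\rho_g(qn)$ lies in $S_\kappa(Mq,\psi\leg{4q}{\cdot})$. By \eqref{eq:hecke} it has the same eigenvalues as $g$ at all $\ell\nmid Mq$. In view of Lemma \ref{lem:primes}, \eqref{eq:good} and Mellin inversion, it suffices to show that $\ms(h)=\ms(g)$.

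We remove one prime at a time. Let $f$ be a cusp form of weight $\kappa$ whose level is coprime to $p$. In the proof of \cite[Theorem 1.7]{Shi}, $T(p^2)f$ is written as a sum over the cosets in a single double coset. Up to a common factor, the functions $\leg bpf(z+b/p)$ with $0<b<p$ are among the terms. All terms of such a sum have the same Petersson product with $f$, taken on a common subgroup of finite index. Hence
\[
\sum_{0<b<p}\big\langle f(\,\cdot+b/p),f\big\rangle=0.
\]
By the polarised form of \eqref{eq:RS} on that subgroup, the series
\[
\sum_{n\geq1}(p\,\mathbf 1_{p\mid n}-1)|\rho_f(n)|^2n^{-s}
\]
has residue $0$ at $s=1$. This says that the sequences $\rho_f(pn)$ and $\rho_f(n)$ give the same value of $\ms$.
\end{proof}

\end{document}
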